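# Optimal normal forms and the list of factors for stationary Bratteli–Vershik systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand, Host and Skau proved that the systems given by stationary properly ordered Bratteli diagrams are the primitive aperiodic substitution subshifts and the stationary odometers, and that this correspondence is effective. We make the correspondence optimal and canonical. Every such system has a computable stationary diagram whose number of vertices per level equals its topological rank. This diagram is a complete invariant of conjugacy, and its repeating part is a complete invariant of Kakutani equivalence. We also give an algorithm that lists all subshift factors of such a system, which solves an open problem of Durand and Leroy.

## 1. Introduction

Let $\mathcal B$ be the class of Cantor minimal systems conjugate to the Bratteli–Vershik system of a stationary, properly ordered Bratteli diagram. Such a diagram is a pair $(\tau,g)$. Here $\tau$ is the substitution read between consecutive levels, and $g(a)$ is the number of edges from the root to the vertex $a$ of level one.

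The main theorem of Durand, Host and Skau [DHS, Theorem 1] makes a theorem of Forrest [Fo] effective. It says that $\mathcal B$ consists of the primitive aperiodic substitution subshifts and the stationary odometers, and that one can pass algorithmically between the two descriptions. They also show that $\mathcal B$ is closed under Kakutani equivalence and under Cantor factors.

Two Cantor minimal systems are *Kakutani equivalent* if they induce conjugate systems on some nonempty clopen sets. The *topological rank* [DM] of a system is the least $d$ such that it has a properly ordered Bratteli diagram, stationary or not, with at most $d$ vertices at each level.

### Best previously known results

**Size of the model.** The diagram produced in [DHS] depends on the presentation of the system and need not have the fewest possible vertices. Later work widened the class of systems, to aperiodic substitutions [BKM] and to finite topological rank [DM, DDMP], and bounded the ranks of factors [GH, Es]. To my knowledge, it has not been shown that the rank of a substitution system is attained by a stationary diagram, or that it is computable. In a related combinatorial problem, Bell and Shallit [BSh] decide whether an automatic sequence is a concatenation of two words, and leave open the case of more words.

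**Classification.** Durand and Leroy [DL] proved that conjugacy of two given minimal substitution subshifts is decidable, as is the existence of a factor map between them. For the associated tiling spaces, Barge and Diamond [BD] gave a complete homeomorphism invariant, and Barge and Swanson [BSw] proved a rigidity theorem. I know of no earlier decision procedure for Kakutani equivalence in $\mathcal B$.

**Factors.** A system in $\mathcal B$ has finitely many infinite subshift factors up to conjugacy [Du1], and this extends to finite rank [Es]. For substitutions of constant length the factors can be listed, by [CDK] or [DL] combined with [MY]. Computing the list in general is stated as an open problem in [DL, Introduction and §8.4]. The obstacle there is that the bound on the radius of a factor map depends on the unknown factor.

### New results

A system in $\mathcal B$ may be given either by a stationary properly ordered diagram or by a primitive aperiodic substitution.

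**Theorem A.** *There is an algorithm that assigns to each $Y\in\mathcal B$ a stationary, properly ordered Bratteli diagram $(\tau_Y,g_Y)$ with the following properties.*

1. *Its Bratteli–Vershik system is conjugate to $Y$.*
2. *Its number of vertices per level equals the topological rank of $Y$.*
3. *$Y$ and $Y'$ are Kakutani equivalent if and only if $\tau_Y=\tau_{Y'}$.*
4. *$Y$ and $Y'$ are conjugate if and only if $(\tau_Y,g_Y)=(\tau_{Y'},g_{Y'})$.*

Property 1 alone is the effective theorem of [DHS], and adding property 4 amounts to the theorem of [DL]. We use both. Properties 2 and 3 are new. They show that the topological rank is computable on $\mathcal B$, that non-stationary diagrams never need fewer vertices than stationary ones, and that Kakutani equivalence is decidable. As a consequence, homeomorphism of one-dimensional primitive aperiodic substitution tiling spaces is decidable (Corollary 9).

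Call two factor maps $\pi,\pi'$ defined on $Y$ *equivalent* if $\pi'=\gamma\pi$ for a conjugacy $\gamma$.

**Theorem B.** *Given a subshift $Y\in\mathcal B$, one can compute:*

1. *sliding block codes $\pi_i:Y\to Y_i$, $1\le i\le n$, onto infinite subshifts, such that every factor map from $Y$ onto an infinite subshift is equivalent to exactly one $\pi_i$;*
2. *the normal form of each $Y_i$, and the pairs $(i,j)$ for which $\pi_j$ factors through $\pi_i$;*
3. *integers $\mu,\nu\ge1$ such that the cycle $\mathbb Z/q\mathbb Z$ is a factor of $Y$ exactly when $q$ divides $\mu\nu^m$ for some $m$.*

Parts 1 and 2 solve the problem of Durand and Leroy. Part 3 is essentially known [Du1, DL], and it determines the odometer factors. Every Cantor factor of $Y$ is a subshift or an odometer [DHS, Proposition 28], so Theorem B describes all Cantor factors. No claim of efficiency is made for any of these algorithms.

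### Methods and credit

We identify the topological rank with the least number of words needed to factorize the subshift of a proper substitution. We compute this number by a pumping argument across the levels of the substitution. For Theorem B we renormalize factor maps with bounds that do not depend on the factor, and then reduce to integer linear algebra.

Several ingredients are borrowed. The return word estimates follow [DHS, §7]. Renormalization combined with the pigeonhole principle appears in [Du1, ST, DL]. Replacing a product $pq$ of morphisms by $qp$ is the classical simplification of [ER]. Turning a sliding block code into a morphism by means of a proper substitution is folklore; see [Es].

## 2. Conventions and quoted results

### Morphisms and towers

Subshifts are two-sided. The shift is always denoted by $T$, and $\mathcal L(X)$ is the language of $X$. Morphisms are non-erasing. For $\varphi:A\to B^+$, let $|\varphi|$ and $\langle\varphi\rangle$ be the greatest and least lengths of the words $\varphi(a)$. We call $\varphi$ *$L$-proper* if these words have a common prefix of length $L$ and a common suffix of length $L$. For a subshift $X\subset A^{\mathbb Z}$, put
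$$\varphi[X]=\{T^i\varphi(x):x\in X,\ i\in\mathbb Z\}.$$
This is a subshift, and it is minimal if $X$ is.

A *weight* on $B$ is a map $g:B\to\mathbb Z$, extended additively to words. A *height* is a positive weight, and $\mathbf 1$ is the constant height. We write $g\varphi$ for $g\circ\varphi$, so $\mathbf 1\varphi(a)=|\varphi(a)|$.

For a height $g$ and a subshift $Y\subset B^{\mathbb Z}$, the *tower* is
$$Y^g=\{(y,i):y\in Y,\ 0\le i<g(y_0)\}.$$
Its map sends $(y,i)$ to $(y,i+1)$, or to $(Ty,0)$ at the top. We regard $Y^g$ as the subshift $\chi[Y]$, where $\chi(b)=(b,0)\cdots(b,g(b)-1)$. It is Kakutani equivalent to $Y$ when $Y$ is infinite and minimal.

There is a factor map
$$\varphi_*:X^{g\varphi}\to\varphi[X]^g,\qquad (x,i)\mapsto T^i(\varphi(x),0),$$
and $(\theta\psi)_*=\theta_*\psi_*$.

We say that $\varphi$ is *recognizable on $X$* if each $y\in\varphi[X]$ can be written uniquely as $T^i\varphi(x)$ with $x\in X$ and $0\le i<|\varphi(x_0)|$. Equivalently, $\varphi_*$ is a conjugacy for one height $g$, and then for every height. Hence $\theta\psi$ is recognizable on $X$ if and only if $\psi$ is recognizable on $X$ and $\theta$ is recognizable on $\psi[X]$.

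In the recognizable case, $y$ is divided into *tiles* $\varphi(x_j)$ with *labels* $x_j$. The first position of a tile is a *cut*. The *address* of a position is the label of its tile together with its offset in that tile. By compactness there is an $R$ such that $y_{[-R,R]}$ determines the address of $0$. We call such an $R$ a *radius* for $\varphi$.

Write $\varphi\rightsquigarrow\varphi'$ if there is a word $u$, possibly empty, with
$$u\,\varphi'(a)=\varphi(a)\,u\qquad\text{for all }a\in A.$$
The same identity then holds for all words in place of $a$. Consequently $\varphi'(x)=T^{|u|}\varphi(x)$ for all $x$, and $g\varphi'=g\varphi$ for every weight $g$. In particular, $\varphi'$ is recognizable on $X$ if and only if $\varphi$ is. The relation $\rightsquigarrow$ is transitive and is preserved by composition with a morphism on either side.

### Standard substitutions

Let $X_\sigma$ be the subshift of a primitive substitution $\sigma:A\to A^+$. Call $\sigma$ *standard* if it is $1$-proper, every letter occurs in every $\sigma(a)$, and $X_\sigma$ is infinite. Then $\sigma[X_\sigma]=X_\sigma$, and the sets $\sigma^m(X_\sigma)$ decrease to the unique fixed point $\omega$.

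Let $\sigma$ be standard and $s=|\sigma|$. For a morphism $\varphi$ on $A$, put $\ell_n=\langle\varphi\sigma^n\rangle$. Each $\sigma(a)$ has length between $2$ and $s$ and contains every letter. Therefore, for $n\ge0$,
$$\ell_{n+1}\ge2\ell_n,\qquad |\varphi\sigma^n|\le\ell_{n+1},\qquad |\varphi\sigma^{n+1}|\le s\,|\varphi\sigma^n|. \tag{1}$$
It follows that
$$|\varphi\sigma^n|\le s\,\ell_n\qquad(n\ge1), \tag{2}$$
and (2) also holds for $n=0$ if $\varphi$ is the identity. Since $\sigma$ is $1$-proper,
$$\varphi\sigma^{n+1}\ \text{is }\ell_n\text{-proper}. \tag{3}$$

The words of any given length in $\mathcal L(\varphi[X_\sigma])$ are computable. Given a word $v$ of this language, a search therefore finds an $N$ such that every word of length $N$ in the language contains $v$.

### Quoted results

**(F1)** [DHS, Lemmas 9 and 15, Proposition 16, §5]. Stationary properly ordered diagrams correspond to pairs $(\sigma,h)$, where $h$ is a height and $\sigma$ is a primitive substitution with a $1$-proper power. If $X_\sigma$ is infinite, the Bratteli–Vershik system is conjugate to $X_\sigma^h$. Otherwise it is an odometer with a computable base $(\mu,\nu,\nu,\dots)$. From any primitive aperiodic substitution one can compute such a pair, together with a conjugacy.

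Passing to a power of $\sigma$, we may thus take every subshift in $\mathcal B$ to be given as $X_\sigma^h$ with $\sigma$ standard.

**(F2)** (Mossé [Mo]; see [DHS, Corollary 12]). A primitive aperiodic substitution $\sigma$ is recognizable on $X_\sigma$.

**(F3)** [KMP]; see also [BPR, §4]. Let $W$ be a finite set of nonempty words. If a nonperiodic bi-infinite word has two different factorizations over $W$, then $W\subset F^+$ for some set of words $F$ with $\#F<\#W$.

**(F4)** [Du2]. Given a primitive substitution $\sigma$ and a morphism $\varphi$, it is decidable whether $\varphi[X_\sigma]$ is finite.

**(F5)** [DL, Corollary 1.2]. Conjugacy is decidable for subshifts generated by uniformly recurrent morphic sequences. These include all $\varphi[X_\sigma]$ with $\sigma$ standard, and so all towers $X_\sigma^h$.

**(F6)** [Du1]. Every factor map from an infinite minimal substitution subshift onto itself is injective.

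## 3. Two lemmas

The first lemma is a known consequence of (F2).

**Lemma 1.** *For a standard $\sigma$ one can compute an integer $c=c_\sigma$ such that $c\langle\sigma^n\rangle$ is a radius for $\sigma^n$ on $X_\sigma$, for every $n\ge0$.*

*Proof.* We can test whether $R$ is a radius for $\sigma$ by inspecting the words of length $2R+1$ of $X_\sigma^{\mathbf 1\sigma}$. So by (F2) a search finds a radius $R$.

Let $R_n$ be a radius for $\sigma^n$, with $R_0=0$. Write $y=T^i\sigma^n(x)$ with $0\le i<|\sigma^n(x_0)|$. The $\sigma^n$-addresses of the positions in $[-R|\sigma^n|,R|\sigma^n|]$ determine $i$ and $x_{[-R,R]}$. These data determine the $\sigma^{n+1}$-address of $0$ in $y$. So we may take $R_{n+1}=R_n+R|\sigma^n|$. By (1),
$$R_n\le R\sum_{j=1}^{n}\langle\sigma^j\rangle\le2R\langle\sigma^n\rangle .$$
Take $c=2R$. ∎

**Lemma 2.** *Let $X\subset A^{\mathbb Z}$ be a minimal subshift in which every letter occurs, and let $\varphi:A\to B^+$. Let $\theta:C\to B^+$ be recognizable on a subshift $Z$, with radius $R$, and suppose that $\theta[Z]=\varphi[X]$. If $\varphi$ is $(R+|\theta|)$-proper, there is a $1$-proper morphism $\psi:A\to C^+$ with*
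$$\varphi\rightsquigarrow\theta\psi,\qquad\psi[X]=Z,\qquad \frac{\langle\varphi\rangle}{|\theta|}\le\langle\psi\rangle\le|\psi|\le\frac{|\varphi|}{\langle\theta\rangle}.$$

*Proof.* Put $L=R+|\theta|$. Let $u^+$ and $u^-$ be the common prefix and suffix of length $L$ of the words $\varphi(a)$. For $x\in X$,
$$\varphi(x)_{[-L,L)}=u^-u^+,\qquad \varphi(x)_{[-L,\,|\varphi(x_0)|+L)}=u^-\varphi(x_0)u^+ .$$
Hence the $\theta$-addresses in $\varphi(x)$ of the positions in $[-|\theta|,|\theta|)$ do not depend on $x$. Those of the positions in $[-|\theta|,|\varphi(x_0)|+|\theta|)$ depend only on $x_0$.

Let $t\in[0,|\theta|)$ be the first nonnegative $\theta$-cut of $\varphi(x)$. It does not depend on $x$. Applying this to $Tx$ shows that $|\varphi(x_0)|+t$ is also a cut of $\varphi(x)$. Define $\psi(x_0)$ to be the sequence of labels of the tiles between these two cuts. This depends only on $x_0$.

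The first letter of $\psi(x_0)$ is the label at position $t$ of $\varphi(x)$. Its last letter is the label at position $t-1$ of $\varphi(Tx)$. Neither depends on $x$, so $\psi$ is $1$-proper.

If $u$ is the prefix of $u^+$ of length $t$, then $u\,\theta\psi(a)=\varphi(a)u$ for all $a$. This gives $\varphi\rightsquigarrow\theta\psi$ and the length bounds. Finally, $\psi(x)$ is the sequence of labels of the $\theta$-tiles of $\varphi(x)$, so $\psi(x)\in Z$. The subshift $Z$ is minimal, because its tower $Z^{\mathbf 1\theta}$ is conjugate to $\varphi[X]$. Hence $\psi[X]=Z$. ∎

## 4. The topological rank

In this section $\sigma$ is standard on $A$, and $X=X_\sigma$, $s=|\sigma|$, $c=c_\sigma$.

A finite set $W\subset A^+$ *covers* $X$ if some point of $X$ is a bi-infinite concatenation of words of $W$. By minimality and compactness, this holds if and only if every word of $\mathcal L(X)$ is a factor of a word of $W^*$. In that case every point of $X$ is such a concatenation.

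Let $\operatorname{cov}(X)$ be the least cardinality of a cover. Then $2\le\operatorname{cov}(X)\le\#A$.

### The rank equals the covering number

**Proposition 3.** *For every height $h$, the topological rank of $X^h$ is $d=\operatorname{cov}(X)$. From a cover of cardinality $d$ one can compute a standard substitution $\tau$ on $d$ letters and a height $g$ with $X^h\cong X_\tau^g$.*

*Proof.* Suppose $X^h$ has a properly ordered diagram with at most $d'$ vertices per level. Each level defines a Kakutani–Rokhlin partition with at most $d'$ towers. At a deep enough level, this partition refines the partition of the subshift $X^h$ by the zero coordinate. Each tower then spells a word, and every point of $X^h$ is a concatenation of these words. Replace each letter $(a,0)$ by $a$, and delete the letters $(a,i)$ with $i>0$. The resulting nonempty words cover $X$. Hence $d\le d'$.

Now let $W$ be a cover with $\#W=d$. Let $p:D\to W$ be a bijection from an alphabet $D$, viewed as a morphism, and put
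$$Z=\{z\in D^{\mathbb Z}:p(z)\in X\}.$$
This is a subshift with $p[Z]=X$. If $W\subset F^+$, then $F$ covers $X$, so $\#F\ge d$. Since $X$ has no periodic point, (F3) shows that $p$ is recognizable on $Z$. Thus $Z$ is infinite and minimal, and
$$X^h\cong Z^{hp}.$$
Every letter of $D$ occurs in $Z$, since otherwise there would be a smaller cover.

For large $n$, Lemma 2 applies to $\varphi=\sigma^n$ and $\theta=p$. It gives a $1$-proper $q:A\to D^+$ with $\sigma^n\rightsquigarrow pq$. The words $q(a)$ belong to $\mathcal L(Z)$, and their lengths tend to infinity with $n$. So for large $n$ each of them contains every letter of $D$.

An exhaustive search therefore finds $n$, a word $u$, and a $1$-proper $q$ such that, for all $a$, we have $u\,pq(a)=\sigma^n(a)u$ and $q(a)$ contains every letter of $D$. For any such triple and any $x\in X$, we have $pq(x)=T^{|u|}\sigma^n(x)\in X$. Thus $q(X)\subset Z$.

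Put $\tau=qp$. It is $1$-proper, every image contains every letter, and $\tau(Z)\subset q(X)\subset Z$. So all words $\tau^j(e)$, $e\in D$, lie in $\mathcal L(Z)$. This gives $X_\tau\subset Z$, and $X_\tau=Z$ by minimality. Hence $\tau$ is standard and $X^h\cong X_\tau^{hp}$. By (F1), $(\tau,hp)$ is a properly ordered diagram for $X^h$ with $d$ vertices per level. ∎

**Example.** Let $\sigma$ be $a\mapsto bca$, $b\mapsto babca$, $c\mapsto bcca$. No image is a prefix of another, so a word with two right extensions, such as $b$, produces a longer one. Hence $X_\sigma$ is infinite and $\sigma$ is standard. The construction of [DHS] gives three vertices.

The images of $\sigma$ cannot be written as products of two words. Nevertheless $\{ab,c\}$ covers $X_\sigma$, by a factorization whose words straddle the cuts of $\sigma$. So the rank is $2$. Explicitly, let
$$p:1\mapsto ab,\ 2\mapsto c,\qquad q:a\mapsto12,\ b\mapsto112,\ c\mapsto122 .$$
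Then $pq(x)=T^{-1}\sigma(x)$, and the proof gives the optimal diagram $1\mapsto12112$, $2\mapsto122$, with heights $(2,1)$.

Properness is needed in Proposition 3. The Thue–Morse subshift is covered by its two letters. But its rank is at least $3$, because a subshift of rank $2$ has no automorphisms other than powers of the shift [DDMP].

### The covering number is computable

The difficulty is to bound the lengths of the words in a smallest cover, since these lengths may lie on very different scales. We first note that a given set can be tested, by a standard finite monoid argument.

**Lemma 4.** *It is decidable whether a finite set $S\subset A^+$ covers $X$. If it does not, one can compute a bound $G(S)$ on the lengths of the words in $S^*\cap\mathcal L(X)$.*

*Proof.* The factors of words of $S^*$ form a regular language $\operatorname{Fact}(S^*)$. Compute a homomorphism $\eta$ from $A^*$ to a finite monoid that recognizes it. The restriction of $\eta\sigma^n$ to $A$ determines that of $\eta\sigma^{n+1}$. So we can list all these restrictions, stopping at the first repetition.

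This decides whether all words $\sigma^n(a)$ lie in $\operatorname{Fact}(S^*)$, that is, whether $S$ covers $X$. If not, we obtain a word $v\in\mathcal L(X)\setminus\operatorname{Fact}(S^*)$. Take $G(S)$ such that every word of that length in $\mathcal L(X)$ contains $v$. ∎

Let $S$ be a finite set, possibly empty, that does not cover $X$. Write $A^{\le E}$ for the set of words of length at most $E$, including the empty word. Define the computable numbers
$$\Delta=c+s,\qquad E=2\Delta+G(S),\qquad P=2^{(\#A)^2\,\#A^{\le E}},\qquad f(S)=4\Delta\langle\sigma^P\rangle .$$

Call a cover *optimal* if it has cardinality $\operatorname{cov}(X)$ and, subject to this, the least total length.

**Lemma 5 (pumping).** *Let $W$ be an optimal cover and $S\subsetneq W$. Then some word of $W\setminus S$ has length at most $f(S)$.*

*Proof.* The set $S$ is too small to cover $X$, so $f(S)$ is defined. Put $V=W\setminus S$, and suppose that $|w|>f(S)$ for all $w\in V$.

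Fix $x\in X$ and a factorization of $x$ over $W$. Every word of $W$ is used, since $\#W$ is least. By Lemma 4 the factorization has the form
$$\cdots w_{-1}z_{-1}\,w_0z_0\,w_1z_1\cdots,\qquad w_i\in V,\quad z_i\in S^*,\quad|z_i|\le G(S). \tag{4}$$

*Step 1: desubstitute the long words.* Let $0\le n\le P$, put $\lambda_n=\langle\sigma^n\rangle$, and let $w\in V$. Number the positions of $w$ from $0$. By Lemma 1, the $\sigma^n$-addresses of the positions in $[c\lambda_n,|w|-c\lambda_n)$ are the same for every occurrence of $w$ in $x$. This interval has length greater than $2s\lambda_n\ge2|\sigma^n|$, so it contains at least two cuts. Splitting $w$ at the first and last of them gives
$$w=\alpha_n(w)\,\sigma^n(\kappa_n(w))\,\beta_n(w),\qquad|\alpha_n(w)|,\ |\beta_n(w)|\le\Delta\lambda_n, \tag{5}$$
where $\kappa_n(w)$ is the sequence of labels between these two cuts.

*Step 2: record the junctions.* Let $x^{(n)}\in X$ be the sequence of labels of the $\sigma^n$-tiles of $x$. By (4) and (5), it has the form
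$$\cdots\kappa_n(w_0)\,u_0^{(n)}\,\kappa_n(w_1)\,u_1^{(n)}\cdots,\qquad\sigma^n(u_i^{(n)})=\beta_n(w_i)\,z_i\,\alpha_n(w_{i+1}). \tag{6}$$
Here $|u_i^{(n)}|\le(2\Delta\lambda_n+G(S))/\lambda_n\le E$. So each triple $(w_i,u_i^{(n)},w_{i+1})$ belongs to
$$J_n=\{(w,u,w')\in V\times A^{\le E}\times V:\ \sigma^n(u)\in\beta_n(w)\,S^*\,\alpha_n(w')\}.$$
Since $\#V\le\#A$, there are at most $P$ possible sets $J_n$. Choose $0\le n<m\le P$ with $J_n=J_m$.

*Step 3: remove the levels between $n$ and $m$.* For $w\in V$ define
$$\tilde w=\alpha_n(w)\,\sigma^n(\kappa_m(w))\,\beta_n(w).$$
Each triple $(w_i,u_i^{(m)},w_{i+1})$ lies in $J_m=J_n$. So there are words $z_i'\in S^*$ with
$$\sigma^n(u_i^{(m)})=\beta_n(w_i)\,z_i'\,\alpha_n(w_{i+1}).$$
Apply $\sigma^n$ to the expression (6) for $x^{(m)}$. We find that the point $\sigma^n(x^{(m)})\in X$ has the form
$$\cdots\tilde w_0z_0'\,\tilde w_1z_1'\cdots .$$
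Thus $S\cup\{\tilde w:w\in V\}$ covers $X$, and it has at most $\#W$ elements.

The substitution $\sigma$ at least doubles lengths, and $m>n$. Hence, by (5),
$$|\tilde w|\le\tfrac12|\sigma^m(\kappa_m(w))|+2\Delta\lambda_n\le\tfrac12|w|+\tfrac12f(S)<|w| .$$
This contradicts the optimality of $W$. ∎

**Proposition 6.** *One can compute $\operatorname{cov}(X)$ and a cover of that cardinality.*

*Proof.* Put $b_0=0$. Let $b_{i+1}$ be the maximum of $b_i$ and of the numbers $f(S)$, where $S$ ranges over the non-covering sets of nonempty words of length at most $b_i$. By Lemma 4 these numbers are computable.

Order the words of an optimal cover by length. We claim that the $i$-th word has length at most $b_i$. This follows by induction, applying Lemma 5 to the set $S$ of the first $i-1$ words.

So all words of an optimal cover have length at most $b_{\#A}$. Test all sets of such words by Lemma 4, and take a smallest one that covers $X$. ∎

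## 5. Kakutani equivalence and the normal form

**Lemma 7.** *Let $\sigma$ be standard, and let $Y$ be a minimal subshift Kakutani equivalent to $X=X_\sigma$. Then $Y=\varphi[X]$ for a morphism $\varphi$ recognizable on $X$. In particular, $Y\cong X^{\mathbf 1\varphi}$.*

*Proof.* Let $\gamma$ conjugate the system induced on a clopen set $U\subset X$ to the system induced on a clopen subset of $Y$. Replacing $U$ by a translate, we may assume that $\omega\in U$. Choose $m$ with $\sigma^m(X)\subset U$. By (F2), the map $\iota=\gamma\sigma^m$ conjugates $X$ to the system induced by $Y$ on the clopen set $\iota(X)$.

Let $\rho(x)=\iota(x)_{[0,t)}$, where $t$ is the first return time of $\iota(x)$ to $\iota(X)$. The word $\rho(x)$ is a locally constant function of $x$, so it depends only on $x_{[-r,r]}$ for some $r$. Choose $n$ such that $\sigma^n$ is $r$-proper. Then
$$\varphi(x_0):=\rho(\sigma^nx)\,\rho(T\sigma^nx)\cdots\rho\big(T^{|\sigma^n(x_0)|-1}\sigma^nx\big)$$
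depends only on $x_0$, and $\varphi(x)=\iota(\sigma^nx)$ for all $x\in X$.

Thus $\varphi$ is injective on $X$, and $|\varphi(x_0)|$ is the first return time of $\varphi(x)$ to $\varphi(X)$. These two properties say that $\varphi$ is recognizable on $X$. By minimality, $\varphi[X]=Y$. ∎

**Proposition 8.** *Let $\sigma$ and $\tau$ be standard, and put*
$$H=|\sigma|^2\,|\tau|\,(c_\tau+|\tau|).$$
*Then $X_\sigma$ and $X_\tau$ are Kakutani equivalent if and only if $X_\tau\cong X_\sigma^h$ for some height $h$ with all values at most $H$. In particular, this is decidable.*

*Proof.* The condition is clearly sufficient. Conversely, suppose the systems are Kakutani equivalent, and take $\varphi$ from Lemma 7 with $Y=X_\tau$.

Put $\Delta'=c_\tau+|\tau|$. Choose $m\ge1$ with $\ell:=\langle\varphi\sigma^m\rangle\ge\Delta'$. Let $n\ge0$ be greatest such that $\Delta'\langle\tau^n\rangle\le\ell$. Then
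$$\ell<\Delta'\langle\tau^{n+1}\rangle\le\Delta'\,|\tau|\,\langle\tau^n\rangle .$$

By Lemma 1 and (2), $\tau^n$ has a radius $R$ with $R+|\tau^n|\le\Delta'\langle\tau^n\rangle\le\ell$. By (3), $\varphi\sigma^{m+1}$ is $\ell$-proper. Lemma 2 therefore gives $\psi$ with $\varphi\sigma^{m+1}\rightsquigarrow\tau^n\psi$ and $\psi[X_\sigma]=X_\tau$. By (1) and (2),
$$|\psi|\le\frac{|\varphi\sigma^{m+1}|}{\langle\tau^n\rangle}\le\frac{|\sigma|^2\,\ell}{\langle\tau^n\rangle}\le H .$$

The morphism $\varphi\sigma^{m+1}$ is recognizable on $X_\sigma$. Hence so is $\tau^n\psi$, and hence so is $\psi$. Thus $X_\tau\cong X_\sigma^h$ with $h=\mathbf 1\psi\le H$.

The finitely many heights bounded by $H$ can be tested by (F5). ∎

### Proof of Theorem A

By (F1) and (F4) we can decide whether $Y$ is a subshift or an odometer. Systems of different types are never Kakutani equivalent, because expansiveness is preserved both by inducing on a clopen set and by forming a tower. They will also receive alphabets of different sizes. So we may treat the two types separately.

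*Odometers.* Let $Y$ have base $(\mu,\nu,\nu,\dots)$, and let $\nu_0$ be the product of the primes dividing $\nu$. Take the one-letter substitution $\tau_Y:a\mapsto a^{\nu_0}$, and let $g_Y$ be the largest divisor of $\mu$ coprime to $\nu$.

The pair $(\nu_0,g_Y)$ determines, and is determined by, the supernatural number of $Y$. This gives properties 1 and 4, and property 2 is clear. The group $K^0(Y)\cong\mathbb Z[1/\nu_0]$ is a Kakutani invariant [DHS, §1.6], and it determines $\nu_0$. Conversely, odometers with the same $\nu_0$ are towers over the same system. This gives property 3.

*Subshifts.* Write $Y\cong X_\sigma^h$ with $\sigma$ standard. Compute $d=\operatorname{cov}(X_\sigma)$ by Proposition 6. By Proposition 3, $d$ is the topological rank of $Y$. By Lemma 7, every minimal subshift Kakutani equivalent to $Y$ is conjugate to a tower over $X_\sigma$, so it also has rank $d$.

For each $d$, fix once and for all effective enumerations of the substitutions and of the heights on $\{1,\dots,d\}$.

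Let $\tau_Y$ be the first standard substitution $\tau$ on $\{1,\dots,d\}$ such that $X_\tau$ is Kakutani equivalent to $X_\sigma$. It exists by Proposition 3, and it can be found by (F4) and Proposition 8. It depends only on the Kakutani class of $Y$, and it determines that class.

Let $g_Y$ be the first height $g$ with $X_{\tau_Y}^g\cong Y$. It exists by Lemma 7, and it can be found by (F5). The pair $(\tau_Y,g_Y)$ depends only on the conjugacy class of $Y$. By (F1), it is a stationary properly ordered diagram for $Y$ with $d$ vertices per level. Properties 1–4 follow. ∎

**Corollary 9.** *It is decidable whether the tiling spaces of two primitive aperiodic one-dimensional substitutions are homeomorphic.*

*Proof.* These spaces are homeomorphic to the suspensions of the two subshifts. The suspensions of two Cantor minimal systems are homeomorphic if and only if the first system is Kakutani equivalent to the second or to its inverse [PS, AM]. The inverse of a substitution subshift is conjugate to the subshift of the substitution with reversed images. So it suffices to apply Theorem A to three substitutions and compare the outputs. ∎

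## 6. The list of factors

Fix a standard $\sigma$ on $A$ and a height $h$. Put $X=X_\sigma$ and $s=|\sigma|$. We prove Theorem B for $Y=X^h$.

### Renormalization with bounds independent of the factor

Compute $N$ such that every word of length $N$ in $\mathcal L(X)$ contains every word of length $2$ of $\mathcal L(X)$. Put
$$Q=(N+1)s,\qquad j=\lceil\log_2Q\rceil,\qquad k=2j+4 .$$
These numbers depend only on $\sigma$.

**Lemma 10.** *Given any $\varphi:A\to B^+$ with $\varphi[X]$ infinite, one can compute morphisms $\psi:A\to C^+$ and $\theta:C\to B^+$ such that:*

- *$\varphi\sigma^k\rightsquigarrow\theta\psi$;*
- *$|\psi|\le s^k$, and every letter of $C$ occurs in some $\psi(a)$;*
- *$\theta$ is recognizable on $\psi[X]$, is $1$-proper, and satisfies $\langle\theta\rangle\ge2$.*

*Proof.* Put $X'=\varphi[X]$ and $\ell_n=\langle\varphi\sigma^n\rangle$. For $n\ge1$ we claim:

$(*)$ Every word of length $Q\ell_n$ in $\mathcal L(X')$ contains every word of length at most $\ell_n$ in $\mathcal L(X')$.

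Indeed, $X'=\varphi\sigma^n[X]$. The shorter word occurs in $\varphi\sigma^n(ab)$ for some $ab\in\mathcal L(X)$. By (2), the longer word has length at least $(N+1)|\varphi\sigma^n|$. So it contains the image under $\varphi\sigma^n$ of a word of length $N$ in $\mathcal L(X)$, and that word contains $ab$.

Choose $v\in\mathcal L(X')$ of length $Q\ell_1$. Suppose two occurrences of $v$ in a point of $X'$ are at distance $\delta$, with $0<\delta\le\ell_1$. Then $v$ has period $\delta$, so it has at most $\ell_1$ factors of length $\ell_1$. By $(*)$, the same holds for $X'$. The Morse–Hedlund theorem then makes $X'$ finite, a contradiction.

On the other hand, $|v|\le2^j\ell_1\le\ell_{j+1}$. By $(*)$, consecutive occurrences of $v$ are at distance at most $M:=Q\ell_{j+1}$.

Split each point of $X'$ just after the first letter of each occurrence of $v$. Let $\theta$ be a bijection from an alphabet $C$ onto the set of resulting pieces. Then
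$$2\le\ell_1<\langle\theta\rangle\le|\theta|\le M .$$
Every piece begins with the second letter of $v$ and ends with the first, so $\theta$ is $1$-proper.

Let $Z$ be the set of $z\in C^{\mathbb Z}$ such that $\theta(z)\in X'$ and the splitting points of $\theta(z)$ are exactly the boundaries of the blocks $\theta(z_i)$. Then $Z$ is a subshift in which every letter occurs, $\theta[Z]=X'$, and $\theta$ is recognizable on $Z$. Since $|v|\le M$ and $|\theta|\le M$, the number $R=2M$ is a radius. Moreover,
$$R+|\theta|\le3Q\ell_{j+1}\le2^{j+2}\ell_{j+1}\le\ell_{k-1}.$$

By (3), Lemma 2 applies to $\varphi\sigma^k$. It gives $\psi$ with $\varphi\sigma^k\rightsquigarrow\theta\psi$ and $\psi[X]=Z$. By (1) and (2),
$$|\psi|\le\frac{|\varphi\sigma^k|}{\ell_1}\le\frac{s^{k-1}|\varphi\sigma|}{\ell_1}\le s^k .$$

The construction is effective: $\theta$ and $\psi$ are obtained by locating $v$ in the explicit words $u^-\varphi\sigma^k(a)u^+$ from the proof of Lemma 2. ∎

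Let $\Psi$ be the set of morphisms $\psi:A\to\{1,\dots,n\}^+$, with $n$ arbitrary, such that $|\psi|\le s^k$, every letter occurs in some image, and $\psi[X]$ is infinite. This set is finite, and it is computable by (F4).

Fix the choices in Lemma 10 by any effective rule. We obtain a computable map $F:\Psi\to\Psi$ and morphisms $\theta_\psi$ with
$$\psi\sigma^k\rightsquigarrow\theta_\psi\,F(\psi).$$

Let $\Psi_0$ be the set of periodic points of $F$. For $\psi\in\Psi_0$ of period $r$, put
$$\Theta=\theta_\psi\,\theta_{F(\psi)}\cdots\theta_{F^{r-1}(\psi)} .$$
Then
$$\psi\sigma^{kr}\rightsquigarrow\Theta\psi. \tag{7}$$
The substitution $\Theta$ is $1$-proper, is recognizable on $\psi[X]$, and maps $\psi[X]$ into itself. Since $\langle\Theta\rangle\ge2$, the images of letters under $\Theta^n$ are arbitrarily long words of the minimal subshift $\psi[X]$. Hence $\Theta$ is primitive and
$$X_\Theta=\psi[X]. \tag{8}$$

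### Coordinates for factor maps

Call $(\varphi,g,m)$ *admissible* if $\varphi:A\to B^+$ is a morphism with $\varphi[X]$ infinite, $g$ is a height on $B$, $m\ge0$, and
$$g\varphi=h\sigma^m .$$
Such a triple defines a factor map
$$\pi_{\varphi,g,m}=\varphi_*\circ(\sigma^m_*)^{-1}:\ X^h\longrightarrow X^{h\sigma^m}\longrightarrow\varphi[X]^g .$$
By Lemma 1, this is a computable sliding block code. It sends $o=(\omega,0)$ to $(\varphi(\omega),0)$.

We use the following criterion. If a conjugacy $\gamma$ sends $\pi(o)$ to $T^n\pi'(o)$, then $\pi'=T^{-n}\gamma\pi$ by minimality. So $\pi$ and $\pi'$ are equivalent.

**Lemma 11.**

(a) *Every factor map from $X^h$ onto an infinite subshift equals $\pi_{\varphi,\mathbf 1,m}$ for an admissible triple. The triple can be computed from a local rule for the map.*

(b) *Let $(\varphi,g,m)$ be admissible. Suppose that $\varphi\sigma^n\rightsquigarrow\theta\psi$, with $\theta$ recognizable on $\psi[X]$. Then $(\psi,g\theta,m+n)$ is admissible and defines an equivalent factor map.*

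(c) *If $(\psi,g,m)$ and $(\psi,g',m)$ are admissible, they define equivalent factor maps.*

*Proof.* (a) Let $\pi$ be given by a local rule of radius $R$, and choose $m$ such that $\sigma^m$ is $R$-proper. Then the word
$$\varphi(x_0):=\pi(\sigma^mx,0)_{[0,\,h\sigma^m(x_0))}$$
depends only on $x_0$. We have $\mathbf 1\varphi=h\sigma^m$ and $\pi(\sigma^mx,0)=\varphi(x)$. So $\pi=\pi_{\varphi,\mathbf 1,m}$.

(b) We have $g\theta\psi=g\varphi\sigma^n=h\sigma^{m+n}$. Also $\theta[\psi[X]]=\varphi[X]$, so $\psi[X]$ is infinite. The conjugacy $\theta_*:\psi[X]^{g\theta}\to\varphi[X]^g$ sends $(\psi(\omega),0)$ to $(\theta\psi(\omega),0)$. Since $\theta\psi(\omega)$ is a shift of $\varphi\sigma^n(\omega)=\varphi(\omega)$, the criterion applies.

(c) Put $Z=\psi[X]$. The weight $g-g'$ vanishes on every $\psi(a)$. Every word of $\mathcal L(Z)$ is a product of such blocks and at most two pieces shorter than $|\psi|$. So $g-g'$ is bounded on $\mathcal L(Z)$. By the Gottschalk–Hedlund theorem there is a continuous $b:Z\to\mathbb R$ with
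$$g(z_0)-g'(z_0)=b(z)-b(Tz).$$
The function $b$ modulo $1$ is invariant, hence constant. We may therefore take $b$ integer-valued.

Define $\gamma:Z^g\to Z^{g'}$ by $\gamma(z,i)=T^{\,i-b(z)}(z,0)$. It is continuous. It commutes with $T$ because
$$\gamma(Tz,0)=T^{\,g'(z_0)-b(Tz)}(z,0)=T^{\,g(z_0)}\gamma(z,0).$$
Exchanging $g$ and $g'$, and replacing $b$ by $-b$, gives its inverse. It sends $(\psi(\omega),0)$ into the orbit of $(\psi(\omega),0)$, so the criterion applies. ∎

### Proof of Theorem B

**Step 1: finitely many candidates.** Let $\pi$ be a factor map from $X^h$ onto an infinite subshift. By Lemma 11(a), it is defined by an admissible triple. One application of Lemmas 10 and 11(b) replaces this by a triple whose morphism lies in $\Psi$. Further applications follow the map $F$. So $\pi$ is equivalent to some $\pi_{\psi,g,m}$ with $\psi\in\Psi_0$.

Let $r$ and $\Theta$ be associated with $\psi$ as in (7). By Lemma 11(b), the triples $(\psi,g,m)$ and $(\psi,g\Theta,m+kr)$ define equivalent maps. Two admissible triples with the same $\psi$ and with exponents congruent modulo $kr$ can thus be brought to the same exponent. By Lemma 11(c), they define equivalent maps.

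Hence the class of $\pi$ is determined by the pair $(\psi,\ m\bmod kr)$, which ranges over a computable finite set.

**Step 2: deciding which candidates occur.** Fix $\psi\in\Psi_0$ and $0\le i<kr$. We decide whether there is an admissible triple $(\psi,g,m)$ with $m\equiv i\pmod{kr}$, and find one if so.

Identify weights on $A$ with $\mathbb Z^A$, and consider the subgroups
$$\Lambda_0=\{g\psi:\ g\text{ a weight}\},\qquad \Lambda_n=\{\xi\in\mathbb Z^A:\ \xi\sigma^{krn}\in\Lambda_0\}.$$
They are computable by integer linear algebra. By (7), $g\psi\sigma^{kr}=(g\Theta)\psi$, so $\Lambda_0\subset\Lambda_1\subset\cdots$. An increasing chain of subgroups of $\mathbb Z^A$ stabilizes. Since $\Lambda_{n+1}=\{\xi:\xi\sigma^{kr}\in\Lambda_n\}$, this chain stabilizes at the first $n$ with $\Lambda_n=\Lambda_{n+1}$. Compute that $n$.

If $h\sigma^i\notin\Lambda_n$, then no triple of the required kind exists.

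Otherwise, compute a weight $g$ with $g\psi=h\sigma^{i+krn}$. This weight is at least $1$ on each block $\psi(a)$. So it is positive on all sufficiently long words of $\mathcal L(\psi[X])$. Hence $g\Theta^t$ is a height for large $t$, and a search finds such a $t$. By (7), the triple
$$(\psi,\ g\Theta^t,\ i+kr(n+t))$$
is admissible.

Taking one triple for each candidate that occurs, we obtain a finite list of sliding block codes that represents every equivalence class. By (8) and (F1), the image of each code comes with a stationary properly ordered diagram, namely $(\Theta,g\Theta^t)$. Theorem A computes its normal form.

**Step 3: comparing the maps.** Let $\pi:X^h\to Y_1$ and $\pi':X^h\to Y_2$ be on the list. Let $J\subset Y_1\times Y_2$ be the image of $(\pi,\pi')$. Then $\pi'$ factors through $\pi$ if and only if the projection $J\to Y_1$ is injective.

This projection is injective if and only if $J\cong Y_1$. Indeed, $Y_1$ is a subshift in $\mathcal B$, so it is conjugate to a minimal substitution subshift. If there is a conjugacy $Y_1\to J$, its composition with the projection is injective by (F6).

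By Lemma 11(a), $J=\varphi[X]$ for a computable $\varphi$. So (F5) decides whether $J\cong Y_1$. Two factor maps are equivalent exactly when each factors through the other, so we can also delete repetitions. This proves parts 1 and 2.

**Step 4: periodic factors.** Let $q_m$ be the greatest common divisor of the entries of $h\sigma^m\in\mathbb Z^A$. Then $q_m$ divides $q_{m+1}$.

We claim that $\mathbb Z/q\mathbb Z$ is a factor of $X^h$ exactly when $q$ divides some $q_m$. If $q\mid q_m$, use the map $(x,i)\mapsto i\bmod q$ on $X^{h\sigma^m}\cong X^h$. Conversely, a factor map onto $\mathbb Z/q\mathbb Z$ is constant on $\sigma^m(X)\times\{0\}$ for large $m$. Then $q$ divides the return times $h\sigma^m(a)$ to this set.

Let $\Phi(t)$ be the monic polynomial of least degree that annihilates $h$ under the linear map $\xi\mapsto\xi\sigma$. It divides the characteristic polynomial of that map, so it has integer coefficients. The subgroup $\Gamma$ generated by the vectors $h\sigma^m$ is isomorphic to $\mathbb Z[t]/(\Phi)$, with $h\sigma^m$ corresponding to $t^m$. Let $e$ be the index of $\Gamma$ in $\mathbb Q\Gamma\cap\mathbb Z^A$. Let $\nu$ be the greatest common divisor of the non-leading coefficients of $\Phi$. It is nonzero because no $h\sigma^m$ vanishes.

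Let $p$ be a prime.

- If $p\mid\nu$, then $t^{\deg\Phi}\in p\Gamma$. So every power of $p$ divides some $q_m$.
- If $p\nmid\nu$, then $t$ is not nilpotent in $\mathbb F_p[t]/(\Phi)$, so $h\sigma^m\notin p\Gamma$ for all $m$. But $(e/q_m)\,h\sigma^m\in\Gamma$. Hence the exponent of $p$ in $q_m$ is at most its exponent in $e$.

Let $\mu$ be the eventual value of $\gcd(q_m,e)$. It is computed by iterating $\xi\mapsto\xi\sigma$ modulo $e$, starting from $h$, until the first repetition. By the two cases above, the divisors of the numbers $q_m$ are exactly the divisors of the numbers $\mu\nu^m$. This proves part 3. ∎
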